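# Optimal scaling of proportional fairness in bandwidth-sharing networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the flow-level model of a bandwidth-sharing network under the proportionally fair policy. We prove that the steady-state mean number of flows is at most $6J/\varepsilon$, where $J$ is the number of resources and $\varepsilon$ is the gap from critical loading. This holds for every topology, every number of routes, all capacities and service rates, and every subcritical load. No policy admits such a bound with a constant smaller than $1$.

The proof rests on an entropy inequality for the nonreversible stationary distribution, obtained by optimal transport. As an application, we show that in heavy traffic the unscaled stationary distribution of a full-rank network approaches the store-and-forward product form in total variation, uniformly over all flow sizes that are finite mixtures of exponentials. For arbitrary flow sizes with finite means, we give a bound that is still linear in $J$.

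**Keywords:** bandwidth sharing, proportional fairness, queue-size scaling, relative entropy, product form.

## 1. Introduction

This paper asks how many flows a proportionally fair network holds in steady state, as a function of its size and its load. We show that, up to an absolute constant, it holds no more than $J$ separate $M/M/1$ queues at the same load would, however many routes compete for its $J$ resources.

### 1.1. Background

Proportional fairness was proposed as a model of congestion control by Kelly, Maulloo and Tan [10]. Its flow-level dynamics were introduced by Massoulié and Roberts [12], and are stable whenever every resource is underloaded [4, 8]. Outside a few special topologies the process is not reversible, and its stationary distribution is unknown [5].

Shah, Tsitsiklis and Zhong [14] gave steady-state bounds for all $\alpha$-fair policies. For proportional fairness these have the correct order $1/\varepsilon$ in the gap, with constants that depend on the network. Their drift inequality [14, Lemma 4.4] yields the bound $I/\varepsilon$ on the mean number of flows, where $I$ is the number of *routes*. This number is quadratic in $J$ for a crossbar, and can be exponential in $J$ in general.

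Heavy-traffic theory suggests that $J/\varepsilon$ is the right order. Under a local traffic condition, Kang et al. [9] found a diffusion limit whose stationary distribution has one exponential variable per resource. The interchange of limits was proved in [14], and under a full-rank condition by Ye and Yao [21]. Vlasiou, Zhang and Zwart [17] and Wang et al. [19] treated phase-type sizes. In particular, [19] shows that the mean is $J/\varepsilon+o(1/\varepsilon)$ when all resources are equally loaded. All these results fix the network before letting $\varepsilon\to0$, so they give no bound of this order for a large network at a given load.

Such bounds are known for two reversible policies, the store-and-forward allocation and balanced fairness [5, 6]. Both are asymptotically related to proportional fairness [11, 18]. Shah, Walton and Zhong [15] built a switch scheduler on the first, and contrasted its nonasymptotic guarantee with the asymptotic information available for proportional fairness. The related question for switches, with size and load varying together, is discussed in [1]. To our knowledge, no bound of order $J/\varepsilon$ that is uniform over networks was known for proportional fairness itself.

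### 1.2. Our contributions

Our main result is the bound $6J/\varepsilon$, with no local traffic or rank condition. We also strengthen the product-form limit of [14, 19, 21] in two ways: the approximation holds in total variation, without rescaling, and it is uniform over hyperexponential flow sizes.

The obstacle for drift arguments is that each route adds its own noise term, and that different routes may evolve on very different time scales. We therefore let the stationary distribution determine the test function. We take the potential that transports a family of Poisson processes to the stationary distribution. The fact that its mean drift is zero becomes an entropy bound in which the time scales do not appear. Two estimates from convex geometry then reduce the problem to a calculation with one variable per resource.

Several ingredients have known antecedents. The potential is that of semi-discrete optimal transport [2], and its use is inspired by Cordero-Erausquin's proof of the Gaussian logarithmic Sobolev inequality [7]. For a reversible chain, the simplest case of our argument gives Wu's inequality for Poisson measures [20]. The function $G$ below is, up to Stirling factors, the invariant measure of Massoulié's modified proportional fairness [11]. We sum it by the expansion used for universal portfolios by Ordentlich and Cover [13].

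### 1.3. Organization

Section 2 describes the model, and Section 3 states the results. Section 4 proves the entropy inequality, and Section 5 the geometric estimates. Section 6 combines them to prove the main bound. Section 7 treats heavy traffic, Section 8 treats general flow sizes, and Section 9 lists what remains open.

## 2. Model and notation

### 2.1. Notation

We write $|x|$ for the $\ell^1$ norm, $\|x\|$ for the Euclidean norm, $e_i$ for the $i$th unit vector, $\mathbf 1$ for the all-ones vector, and $y_+=\max(y,0)$. For a probability distribution $\eta$ and a finite measure $U$ on a countable set, let
$$D(\eta\,\|\,U)=\sum_n\eta(n)\log\frac{\eta(n)}{U(n)}.$$
We make frequent use of the function
$$\psi(y)=y_+e^{1-y},\qquad 0\le\psi\le\psi(1)=1 .$$

### 2.2. Flow-level network model

**The model.** The resources are $j\in\mathcal J=\{1,\dots,J\}$, with capacities $C_j>0$. The routes are $i=1,\dots,I$. A unit of bandwidth on route $i$ uses $A_{ji}\ge0$ units of resource $j$. We assume only that $A$ has no zero column, and we set $a_{ji}=A_{ji}/C_j$ and $a_i=(a_{ji})_{j\in\mathcal J}$.

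Flows arrive on the routes as independent Poisson processes of rates $\nu_i>0$. They have independent exponential sizes with means $1/\mu_i$. Columns of $A$ may be repeated, so sizes that are finite mixtures of exponentials are covered by splitting a route into several classes.

**The proportionally fair policy.** In state $n\in\mathbb Z_+^I$, empty routes get no bandwidth. The other bandwidths $\Lambda_i(n)$ maximize $\sum_{i:n_i>0}n_i\log\Lambda_i$ subject to $\sum_i\Lambda_ia_i\le\mathbf 1$. Each flow on route $i$ is served at rate $x_i=\Lambda_i/n_i$. The unused capacity is $u=\mathbf 1-\sum_i\Lambda_ia_i\ge0$. By the Karush–Kuhn–Tucker conditions, there is a price vector $p=p(n)\in\mathbb R_+^J$ with
$$x_i\langle a_i,p\rangle=1\quad\text{if }n_i>0,\qquad \langle u,p\rangle=0. \tag{1}$$
Number the flows present as $k=1,\dots,|n|$, and put $v_k=x_ia_i$ if flow $k$ is on route $i$. Then
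$$\langle v_k,p\rangle=1,\qquad \sum_kv_k=\mathbf 1-u,\qquad |p|=|n|. \tag{2}$$

**Flow dynamics and the gap.** The process $N(t)$ jumps by $e_i$ at rate $\nu_i$ and by $-e_i$ at rate $\mu_i\Lambda_i(n)$. Let $\rho_i=\nu_i/\mu_i$. The vector of resource loads is $L=\sum_i\rho_ia_i$, and we assume that
$$\sigma_j:=1-L_j>0\qquad\text{for all }j.$$
There is then a unique stationary distribution $\boldsymbol\pi$ [4, 8]. As in [14], the *gap* $\varepsilon$ is defined by $(1+\varepsilon)\max_jL_j=1$. An $M/M/1$ queue with gap $\varepsilon$ has mean length $1/\varepsilon$.

### 2.3. Poisson mixtures

For $q\in\mathbb R_+^J$, let $\mathrm{Poi}(\cdot\,;q)$ be the law of independent Poisson variables with means $\rho_i\langle a_i,q\rangle$. Define
$$\ell(n,q)=e^{-\langle\sigma,q\rangle}\mathrm{Poi}(n;q)=e^{-|q|}\prod_i\frac{(\rho_i\langle a_i,q\rangle)^{n_i}}{n_i!},\qquad G(n)=\prod_{i:n_i>0}\frac1{n_i!}\Big(\frac{\rho_i}{e\,x_i}\Big)^{n_i}.$$
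By (2),
$$\ell(n,q)=G(n)\,e^{-\langle u,q\rangle}\prod_k\psi(\langle v_k,q\rangle). \tag{3}$$
In particular, $G(n)=\ell(n,p(n))=\max_q\ell(n,q)$.

For $F\subseteq\mathcal J$, let
$$\boldsymbol\pi_F(n)=\Big(\prod_{j\in F}\sigma_j\Big)\int_{\mathbb R_+^F}\ell\big(n,(q_F,0)\big)\,dq_F .$$
This is the mixture of the laws $\mathrm{Poi}(\cdot\,;q)$ in which the $q_j$, $j\in F$, are independent exponentials of rates $\sigma_j$, and the other $q_j$ are zero. The law $\boldsymbol\pi_{\rm SF}:=\boldsymbol\pi_{\mathcal J}$ is the *store-and-forward distribution*. It is the law of the class totals in $J$ independent multiclass processor-sharing queues, where class $i$ has load $\rho_ia_{ji}$ at queue $j$.

### 2.4. Three classical inequalities

**Gibbs' inequality.** For any function $\varphi\ge0$,
$$\mathbb E_\eta\varphi\le D(\eta\,\|\,U)+\log\sum_nU(n)e^{\varphi(n)}. \tag{4}$$

**The geometric Brascamp–Lieb inequality** [3]. Let $\omega_k\in\mathbb R^d$ be unit vectors and $c_k>0$, with $\sum_kc_k\omega_k\omega_k^T=\mathrm{Id}$. For integrable $f_k\ge0$,
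$$\int_{\mathbb R^d}\prod_kf_k(\langle\omega_k,s\rangle)^{c_k}\,ds\le\prod_k\Big(\int_{\mathbb R}f_k\Big)^{c_k}.$$

**Šidák's inequality** [16]. For a centered Gaussian vector $(Y_k)$ and any $b_k\geq 0$, we have $\mathbb P(|Y_k|\le b_k\ \forall k)\ge\prod_k\mathbb P(|Y_k|\le b_k)$. Integrating over level sets gives $\mathbb E\prod_k\chi(Y_k)\ge\prod_k\mathbb E\chi(Y_k)$ for every continuous, even $\chi\ge0$ that is nonincreasing on $\mathbb R_+$.

## 3. Summary of results

### 3.1. A bound for all networks and all loads

Let $\bar L_i=\max\{L_j:A_{ji}>0\}$ be the load of the busiest resource on route $i$.

**Theorem 3.1.** *In every underloaded network operating under the proportionally fair policy,*
$$\sum_i(1-\bar L_i)\,\mathbb E_{\boldsymbol\pi}N_i\le6\sum_jL_j.$$
*In particular,*
$$\mathbb E_{\boldsymbol\pi}|N|\le\frac{6J}{\varepsilon}.$$

For $J$ separate, equally loaded links, both statements hold with equality when $6$ is replaced by $1$. The order $J/\varepsilon$ is also unavoidable in many connected networks.

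**Corollary 3.2.** *Suppose that $A$ has entries in $\{0,1\}$, every route uses at most $d$ resources, all $\mu_i$ are equal, and all $L_j$ are equal. Then the steady-state mean number of flows under proportional fairness is at most $6d$ times that under any policy that does not observe remaining flow sizes.*

For an equally loaded crossbar, the factor is $12$ at every size and every load. Theorem 3.1 is not a general feature of fair policies: Section 6.2 shows that it fails for $\alpha$-fair policies with $\alpha<1$.

### 3.2. Heavy traffic

**Theorem 3.3.** *Fix $C$ and a matrix $A$ of rank $J$. Consider networks indexed by $r\to\infty$ such that $\rho^r\to\rho$ and $r\sigma^r\to\vartheta$, where $\rho$ and $\vartheta$ have positive entries. Let the sizes on each route be any finite mixture of exponentials, depending on $r$ in any way. If $\boldsymbol\pi^r$ is the stationary law of the route counts under proportional fairness, then*
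$$\|\boldsymbol\pi^r-\boldsymbol\pi^r_{\rm SF}\|_{\rm TV}\to0,\qquad \mathbb E_{\boldsymbol\pi^r}N_i\sim\sum_j\frac{A_{ji}\rho_i^r}{C_j-(A\rho^r)_j}\quad\text{for every }i.$$

In particular, $N/r$ converges in law to $(\rho_i\langle a_i,\xi\rangle)_i$, where the $\xi_j$ are independent exponentials of rates $\vartheta_j$. This is the product-form limit of [14, Corollary 7.10]. Our proof uses no diffusion approximation.

### 3.3. General flow sizes

**Theorem 3.4.** *Let the sizes on route $i$ have any distribution on $(0,\infty)$ with mean $1/\mu_i$, and let $\sigma_*=\min_j\sigma_j>0$. If the network starts empty and operates under proportional fairness, then for every $T>0$,*
$$\frac1T\int_0^T\mathbb E|N(t)|\,dt\le\frac{8J}{\sigma_*^2}\log\frac{14}{\sigma_*}.$$

## 4. An entropy inequality

Let $\gamma$ be a probability measure on $\mathbb R_+^J$ with $K_\gamma:=\int e^{|q|}\gamma(dq)<\infty$. Define
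$$U_\gamma(n)=G(n)\sup_{y\in\mathbb R^{|n|}}\int e^{\langle\sigma-u(n),q\rangle}\prod_k\psi\big(y_k+\langle v_k,q\rangle\big)\,\gamma(dq). \tag{5}$$
Note that $0<U_\gamma\le K_\gamma G$, and that $U_\gamma$ depends on $\nu$ and $\mu$ only through $\rho$.

**Theorem 4.1.** *For every such $\gamma$, we have $D(\boldsymbol\pi\,\|\,U_\gamma)\le0$.*

### 4.1. A generating function bound

We begin with a calculation which shows, among other things, that $U_\gamma$ is a finite measure. Put
$$V(n)=\sum_i(1-\bar L_i)n_i .$$
Let $m_j(ds)=\sqrt{\pi/2}\;\delta_0(ds)+\sigma_j\,ds$ on $\mathbb R_+$. For $H\subseteq\mathcal J$, define
$$\Xi_H(n)=\sup_{q_j\ge0,\ j\notin H}\ \int\ell(n,q)\prod_{j\in H}m_j(dq_j).$$
Thus $\Xi_\varnothing=G$.

**Lemma 4.2.** *For every $H\subseteq\mathcal J$,*
$$\sum_n\Xi_H(n)e^{3V(n)/4}\le\big(4+\sqrt{\pi/2}\big)^{|H|}\prod_{j\notin H}\frac{1+3L_j}{1-L_j}.$$

*Proof.* We have $1-\bar L_i\le\sigma_j$ whenever $a_{ji}>0$. The multinomial theorem therefore gives
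$$\ell(n,q)e^{3V(n)/4}\le\sum_{(b_{ji})}\ \prod_j\Big[q_j^{b_j}e^{-q_j}\prod_i\frac{(\rho_ia_{ji}e^{3\sigma_j/4})^{b_{ji}}}{b_{ji}!}\Big].$$
The sum is over nonnegative integer arrays with $\sum_jb_{ji}=n_i$, and $b_j=\sum_ib_{ji}$.

For $j\in H$, integrate in $q_j$. For $j\notin H$, bound $q_j^be^{-q_j}$ by $1$ if $b=0$, and by $b^be^{-b}\le b!/e$ if $b\ge1$. Summing over $n$ removes the constraint on the array, so the sum factorizes over $j$. With $\beta_j=L_je^{3\sigma_j/4}$, the factors are
$$\sqrt{\pi/2}+\frac{\sigma_j}{1-\beta_j}\quad(j\in H),\qquad 1+\frac{\beta_j}{e(1-\beta_j)}\quad(j\notin H).$$
Since $e^{\sigma_j}L_j\le1$, we have $\beta_j\le L_j^{1/4}\le1-\sigma_j/4$. Together with $\beta_j\le eL_j$, this gives the result. ∎

### 4.2. The key lemma

Let $X_R=\{n\in\mathbb Z_+^I:|n|\le R\}$. The next lemma holds for an arbitrary distribution, and does not involve the dynamics. Factors with $n_i=0$ are read as $1$.

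**Lemma 4.3.** *Let $\eta$ be a strictly positive probability distribution on $X_R$. There is a function $h:X_R\to\mathbb R$ whose increments $z_i(n)=h(n)-h(n-e_i)$ satisfy, for all $n\in X_R$,*
$$\eta(n)\le\int E(n,q)\prod_i\frac{\big(\nu_iz_i(n)+\rho_i\langle a_i,q\rangle\big)_+^{n_i}}{n_i!}\,\gamma(dq). \tag{6}$$
*Here $E(n,q)=\exp\big(-\sum_i\nu_iz_i(n+e_i)-\langle L,q\rangle\big)$ if $|n|<R$, and $E(n,q)=1$ if $|n|=R$.*

*Proof.* Let $\tau_{i,1}<\tau_{i,2}<\cdots$ be the points of independent Poisson processes of rates $\nu_i$. Let $Q$ be independent of them, with law $\gamma$. Set
$$Y(n)=\sum_i\sum_{m=1}^{n_i}\Big(\frac{\langle a_i,Q\rangle}{\mu_i}-\tau_{i,m}\Big).$$
For each $h$, the maximizer $N_h$ of $h+Y$ over $X_R$ is almost surely unique, because the $\tau_{i,m}$, $m\le R$, have a joint density. Consider the convex function
$$\mathcal K(h)=\mathbb E\max_{n\in X_R}\big(h(n)+Y(n)\big)-\sum_n\eta(n)h(n).$$
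By dominated convergence, its derivative with respect to $h(n)$ is $\mathbb P(N_h=n)-\eta(n)$. Adding a constant to $h$ does not change $\mathcal K$, and when $\max h=0$,
$$\mathcal K(h)\ge(\min\eta)\max_n|h(n)|-\mathbb E\max_n|Y(n)|.$$
Hence $\mathcal K$ has a minimizer $h$, and for this $h$ the law of $N_h$ is $\eta$.

On the event $\{N_h=n\}$, the state $n$ beats its neighbors. Thus, for each $i$,
$$\tau_{i,n_i}\le z_i(n)+\frac{\langle a_i,Q\rangle}{\mu_i}\ \text{ if }n_i\ge1,\qquad \tau_{i,n_i+1}\ge z_i(n+e_i)+\frac{\langle a_i,Q\rangle}{\mu_i}\ \text{ if }|n|<R.$$
The first $m+1$ points of a Poisson process of rate $\nu$ have density $\nu^{m+1}e^{-\nu\tau_{m+1}}$ on $\{0<\tau_1<\dots<\tau_{m+1}\}$. So for all real $s,s'$,
$$\mathbb P(\tau_m\le s,\ \tau_{m+1}\ge s')\le\frac{(\nu s)_+^m}{m!}\,e^{-\nu s'},$$
where the first condition is absent if $m=0$. Condition on $Q$, apply this to each route (with $s'=0$ if $|n|=R$), and multiply over $i$. This gives (6). ∎

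### 4.3. Proof of Theorem 4.1

Block all arrivals when $|n|=R$. The resulting chain on $X_R$ is irreducible. Let $\mathcal A_R$ be its generator and $\boldsymbol\pi_R$ its stationary distribution. Take $h$ from Lemma 4.3 with $\eta=\boldsymbol\pi_R$. Then
$$\mathcal A_Rh(n)=\mathbb 1_{\{|n|<R\}}\sum_i\nu_iz_i(n+e_i)-\sum_{i:n_i>0}\mu_i\Lambda_i(n)z_i(n).$$

Fix $n$. For a flow $k$ on route $i$, put $y_k=\mu_ix_iz_i(n)$. Then
$$\big(\nu_iz_i(n)+\rho_i\langle a_i,q\rangle\big)_+=\frac{\rho_i}{e\,x_i}\,\psi\big(y_k+\langle v_k,q\rangle\big)\,e^{y_k+\langle v_k,q\rangle}.$$
Multiply over $k$, and use $\sum_ky_k=\sum_{i:n_i>0}\mu_i\Lambda_iz_i(n)$ and $\sum_kv_k=\mathbf 1-u$. Inequality (6) then gives
$$\boldsymbol\pi_R(n)\le e^{-\mathcal A_Rh(n)}\,U_R(n),$$
where $U_R=U_\gamma$ on $\{|n|<R\}$ and $U_R=K_\gamma G$ on $\{|n|=R\}$. Take logarithms and average under $\boldsymbol\pi_R$. By stationarity $\mathcal A_Rh$ has mean zero, so
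$$D(\boldsymbol\pi_R\,\|\,U_R)\le0. \tag{7}$$

It remains to let $R\to\infty$. Extend $\boldsymbol\pi_R$ and $U_R$ by zero outside $X_R$. By (7), $D(\boldsymbol\pi_R\,\|\,G)\le\log K_\gamma$, and $G$ is a finite measure by Lemma 4.2. Hence the $\boldsymbol\pi_R$ are tight. Every limit point solves the balance equations of the original chain, whose rates are bounded, so $\boldsymbol\pi_R\to\boldsymbol\pi$. Also $U_R\to U_\gamma$ in $\ell^1$, by dominated convergence. Fatou's lemma, applied to the nonnegative terms $\boldsymbol\pi_R\log(\boldsymbol\pi_R/U_R)-\boldsymbol\pi_R+U_R$, completes the proof. ∎

**Remark 4.4.** Theorem 4.1 also holds for the law of the route counts when the sizes are finite mixtures of exponentials. To see this, split the routes into exponential classes. The supremum in (5) depends only on the route counts. The class-level $G$ is the route-level $G$ times a product of multinomial probabilities. So the class-level $U_\gamma$ sums to the route-level $U_\gamma$, and the log-sum inequality applies.

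## 5. Domination by a Poisson mixture

We now compare $U_\gamma$ with $\Xi_H$. The shift $y$ in (5) is arbitrary, and the price $p(n)$ may lie in a corner of the orthant. Nevertheless, we can afford to lose only a constant factor per resource.

### 5.1. Two geometric estimates

In this subsection, $w_k\in\mathbb R^d$ are finitely many arbitrary vectors, and $M=\sum_kw_kw_k^T$.

**Lemma 5.1.** *Let the $y_k$ be any real numbers.*

*(a) We have*
$$\int_{\mathbb R^d}e^{-\|t\|^2/2}\prod_k\psi(y_k+\langle w_k,t\rangle)\,dt\le\frac{(\sqrt{2\pi}\,e^{1/12})^d}{\sqrt{\det(\mathrm{Id}+M)}}.$$

*(b) If $M$ is invertible and $\lambda=\max_kw_k^TM^{-1}w_k$, then $\lambda\le1$ and*
$$\int_{\mathbb R^d}\prod_k\psi(y_k+\langle w_k,t\rangle)\,dt\le\frac{(\sqrt{2\pi}\,e^{\lambda/12})^d}{\sqrt{\det M}}.$$

*Proof.* Since $\psi\le1$, zero vectors may be discarded. For (b), substitute $s=M^{1/2}t$, and write $M^{-1/2}w_k=\sqrt{c_k}\,\omega_k$ with $\|\omega_k\|=1$. Then $\sum_kc_k\omega_k\omega_k^T=\mathrm{Id}$, so $c_k\le1$ and $\sum_kc_k=d$. Apply the Brascamp–Lieb inequality with $f_k(s)=\psi(y_k+\sqrt{c_k}\,s)^{1/c_k}$. With $m=1/c_k$, Stirling's bound gives
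$$\int_{\mathbb R}f_k=\frac{e^m\,\Gamma(m+1)}{m^{m+1/2}}\le\sqrt{2\pi}\,e^{c_k/12}.$$
This proves (b).

For (a), add the $d$ coordinate vectors to the family, which replaces $M$ by $\mathrm{Id}+M$. For the added vectors, use $f(s)=e^{-s^2/2}$. ∎

The matching lower bound would fail for Lebesgue measure on the orthant. We obtain it by giving mass to all faces.

**Lemma 5.2.** *Let $m$ be the $d$-fold product of the measure $\sqrt{\pi/2}\;\delta_0(ds)+ds$ on $\mathbb R_+$. For every $p\in\mathbb R_+^d$,*
$$\int_{\mathbb R_+^d}\prod_k\psi\big(1+\langle w_k,q-p\rangle\big)\,m(dq)\ge\frac{(\sqrt\pi/4)^d}{\sqrt{\det(\mathrm{Id}+M)}}.$$

*Proof.* Set
$$\Phi(t)=\prod_k\big(1-\langle w_k,t\rangle^2\big)_+,\qquad W(t)=\Phi(t)e^{-\|t\|^2}.$$
Both functions are continuous, even and log-concave, and $W$ is strictly log-concave where it is positive. Since $\psi(1+s)\ge(1-s^2)_+$, it suffices to bound $\int\Phi(q-p)\,m(dq)$ from below.

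*Step 1: the integral over the whole space.* Let $Z$ be centered Gaussian with covariance $\frac12(\mathrm{Id}+M)^{-1}$, and let $\chi(s)=(1-s^2)_+e^{s^2}$. Then
$$\int_{\mathbb R^d}W=\frac{\pi^{d/2}}{\sqrt{\det(\mathrm{Id}+M)}}\;\mathbb E\prod_k\chi(\langle w_k,Z\rangle).$$
The numbers $c_k=w_k^T(\mathrm{Id}+M)^{-1}w_k$ lie in $[0,1]$ and have sum at most $d$. Moreover, $\mathbb E\chi(\langle w_k,Z\rangle)\ge1-c_k/2\ge2^{-c_k}$. The function $\chi$ is nonincreasing on $\mathbb R_+$, so Šidák's inequality gives
$$\int_{\mathbb R^d}W\ge\frac{(\sqrt\pi/2)^d}{\sqrt{\det(\mathrm{Id}+M)}}. \tag{8}$$

*Step 2: projection onto the orthant.* We sort points by the face onto which they project, as in the usual proof of Steiner's formula. For $t$ with $W(2t)>0$, let $q=q(t)$ be the unique maximizer of $W(2(p+t-q))$ over $q\in\mathbb R_+^d$. It depends continuously on $t$. Put $\zeta=p+t-q$.

Comparison with the choice $q=p$ gives $W(2\zeta)\ge W(2t)$. Also, $q-p$ is the midpoint of $2t$ and $-2\zeta$. Therefore
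$$\Phi(q-p)\,e^{-2\|\zeta\|^2}\ge\sqrt{\Phi(2t)\,W(2\zeta)}\ge W(2t). \tag{9}$$

For $F\subseteq\{1,\dots,d\}$, let $T_F$ be the set of those $t$ for which $q(t)$ has support exactly $F$. For $t\in T_F$, the point $\zeta$ is a local maximizer of $W(2\,\cdot)$ on the affine space $\zeta+\mathbb R^F$, hence the unique global one. So $\zeta_F$ is determined by
$$b:=\zeta_{F^c}=(p+t)_{F^c}.$$
On each slice of $T_F$ with $b$ fixed, the map $t_F\mapsto q_F=p_F+t_F-\zeta_F$ is therefore a translation. By (9) and Fubini's theorem,
$$\int_{T_F}W(2t)\,dt\le\int_{\mathbb R^{F^c}}e^{-2\|b\|^2}db\ \int_{\mathbb R_+^F}\Phi\big((q_F,0)-p\big)\,dq_F .$$
The first factor is $(\pi/2)^{|F^c|/2}$. Summing over $F$ gives $2^{-d}\int W\le\int\Phi(q-p)\,m(dq)$, and (8) completes the proof. ∎

### 5.2. The domination bound

The ratio of the constants in Lemmas 5.1(a) and 5.2 is $c_0:=4\sqrt2\,e^{1/12}<6.15$.

**Proposition 5.3.** *Let $H\subseteq\mathcal J$. Suppose that under $\gamma$ we have $q_j=0$ for $j\notin H$, and that the vector $t=(\sigma_jq_j)_{j\in H}$ has a density on $\mathbb R_+^H$ bounded by $K\exp(-|t|-\|t\|^2/2)$. Then*
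$$U_\gamma\le K\,c_0^{|H|}\,\Xi_H .$$

*Proof.* Fix $n$, and let $H_0=\{j\in H:u_j=0\}$. Since $e^{\langle\sigma-u,q\rangle}\le e^{|t|}$, the integral in (5) is at most
$$K\int_{\mathbb R_+^H}e^{-\|t\|^2/2}\prod_k\psi\Big(y_k+\sum_{j\in H}\frac{v_{kj}}{\sigma_j}t_j\Big)\,dt .$$
Integrate first over the coordinates in $H_0$; the other coordinates only shift the $y_k$. Apply Lemma 5.1(a) with $w_k=(v_{kj}/\sigma_j)_{j\in H_0}$, and then Lemma 5.2 at the point $(\sigma_jp_j(n))_{j\in H_0}$. Each coordinate in $H\setminus H_0$ contributes $\int_0^\infty e^{-s^2/2}ds=\sqrt{\pi/2}$. Using $\langle v_k,p(n)\rangle=1$, we obtain
$$U_\gamma(n)\le K\,c_0^{|H_0|}(\pi/2)^{|H\setminus H_0|/2}\int G(n)\prod_k\psi(\langle v_k,q\rangle)\prod_{j\in H_0}m_j(dq_j),$$
where $q_j=p_j(n)$ for $j\notin H_0$.

For such $q$ we have $\langle u,q\rangle=0$ by (1), so the integrand equals $\ell(n,q)$ by (3). For $j\in H\setminus H_0$ we have $p_j(n)=0$, and $m_j$ has an atom of mass $\sqrt{\pi/2}$ there. The right-hand side is thus at most $Kc_0^{|H|}\Xi_H(n)$. ∎

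## 6. The mean number of flows

### 6.1. Proof of Theorem 3.1

Let $H=\{j:L_j\ge0.9\}$. Choose $\gamma$ so that $q_j=0$ for $j\notin H$, while the variables $\sigma_jq_j$, $j\in H$, are independent with density proportional to $e^{-s-s^2/2}$ on $\mathbb R_+$. The normalizing constant is $\int_0^\infty e^{-s-s^2/2}ds=0.655\ldots>0.65$.

Combining (4), Theorem 4.1, Proposition 5.3 and Lemma 4.2, we get
$$\frac34\,\mathbb E_{\boldsymbol\pi}V\le\log\sum_nU_\gamma(n)e^{3V(n)/4}\le|H|\log\frac{6.15\,(4+\sqrt{\pi/2})}{0.65}+\sum_{j\notin H}\log\frac{1+3L_j}{1-L_j}.$$

We claim that resource $j$ contributes at most $\frac92L_j$. For $j\in H$, its contribution is less than $\log50<4<\frac92L_j$. For $j\notin H$, consider
$$f(s)=\log\frac{1+3s}{1-s}-\frac92s,\qquad f'(s)=\frac4{(1+3s)(1-s)}-\frac92 .$$
On $[0,1)$ this function first decreases and then increases. Since $f(0)=0$ and $f(0.9)=\log37-4.05<0$, we have $f\le0$ on $[0,0.9]$, which proves the claim.

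It follows that $\mathbb E_{\boldsymbol\pi}V\le6\sum_jL_j$. With $L_*=\max_jL_j$, this implies $\mathbb E_{\boldsymbol\pi}|N|\le6JL_*/(1-L_*)=6J/\varepsilon$. ∎

### 6.2. Comparison with other policies

*Proof of Corollary 3.2.* Let $\mu$ be the common service rate and $L_*$ the common load. Under any policy of the stated kind, the number $S_j$ of flows using resource $j$ increases at rate $\mu C_jL_*$ and decreases at rate at most $\mu C_j$. In steady state, level crossings give $\mathbb P(S_j=s+1)\ge L_*\mathbb P(S_j=s)$. Hence $\mathbb ES_j\ge L_*(\mathbb ES_j+1)$, and so $\mathbb ES_j\ge1/\varepsilon$. Since $\sum_jS_j\le d|N|$, the mean number of flows is at least $J/(d\varepsilon)$. Now apply Theorem 3.1. ∎

**Example ($\alpha$-fair policies with $0<\alpha<1$).** Take $J$ links of unit capacity, one local route on each, and a route $0$ through all of them. Let $\nu_i=1/4$ and $\mu_i=1$, so that $\varepsilon=1$. The equal-weight $\alpha$-fair policy gives route $0$ the bandwidth [4]
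$$\Lambda_0=\frac{n_0}{n_0+\big(\sum_{j\ge1}n_j^\alpha\big)^{1/\alpha}}.$$
Local routes are served at rate at most $1$, so their counts dominate independent $M/M/1$ queues of load $1/4$. The number $B$ of nonempty local routes therefore dominates a Binomial$(J,1/4)$ variable. In steady state,
$$\tfrac14=\mathbb E\Lambda_0\le\mathbb P(B<J/8)+(8/J)^{1/\alpha}\,\mathbb EN_0 .$$
Thus $\mathbb EN_0\ge(\frac14-o(1))(J/8)^{1/\alpha}$, which grows faster than $J$.

## 7. An application: product form in total variation

We prove Theorem 3.3. The index $r$ is omitted, except that $\rho$ continues to denote the limit of $\rho^r$.

### 7.1. Choice of the reference measure

Fix $T>0$ and put $\kappa=(1-e^{-T})^{-J}$. Let $\gamma$ be the law of independent exponentials of rates $\sigma_j$, conditioned to lie in the box $\prod_j[0,T/\sigma_j]$. Then $U=U_\gamma$ is given by
$$U(n)=\kappa\Big(\prod_j\sigma_j\Big)G(n)\Theta(n),\qquad\Theta(n)=\sup_y\int_{\rm box}e^{-\langle u,q\rangle}\prod_k\psi(y_k+\langle v_k,q\rangle)\,dq .$$
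Apply Proposition 5.3 and Lemma 4.2 with $H=\mathcal J$. They give a constant $K_T$, independent of $r$, such that
$$U\le K_T\sum_{F\subseteq\mathcal J}\boldsymbol\pi_F,\qquad\sum_nU(n)e^{3V(n)/4}\le K_T. \tag{10}$$

**Lemma 7.1.** *For fixed $T$, we have $\sum_n\big(U(n)-\kappa\,\boldsymbol\pi_{\rm SF}(n)\big)_+\to0$ as $r\to\infty$.*

We first deduce the theorem from this lemma.

*Proof of Theorem 3.3.* Let $\widetilde U=\max(U,\boldsymbol\pi_{\rm SF})$, and let $Z$ be its total mass. By Lemma 7.1, $1\le Z\le\kappa+o(1)$. By Theorem 4.1 and Remark 4.4, $D(\boldsymbol\pi\,\|\,\widetilde U/Z)\le\log Z$. Pinsker's inequality and the bound $\widetilde U/Z\ge\boldsymbol\pi_{\rm SF}/Z$ give
$$\|\boldsymbol\pi-\boldsymbol\pi_{\rm SF}\|_{\rm TV}\le\sqrt{\tfrac12\log Z}+1-\frac1Z .$$
Letting $r\to\infty$ and then $T\to\infty$ proves the first claim.

For the second claim, (4) and (10) give
$$\tfrac38\,\mathbb E_{\boldsymbol\pi}\big[V\mathbb 1_{\{V>s\}}\big]\le\log\big(Z+K_Te^{-3s/8}\big).$$
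The right-hand side tends to zero when $r$, $s$ and $T$ tend to infinity in this order. Since $V(n)$ is comparable to $|n|/r$, the variables $|N|/r$ are uniformly integrable. The same holds under $\boldsymbol\pi_{\rm SF}$. So the two means of $N_i$ differ by $o(r)$. The mean under $\boldsymbol\pi_{\rm SF}$ is $\sum_j\rho_i^ra_{ji}/\sigma_j$, which is of order $r$. ∎

### 7.2. Proof of Lemma 7.1

**Typical states.** For $F\subseteq\mathcal J$, let $I_F$ be the set of routes that use some resource in $F$. For $b>1$, let $B_F$ be the set of states $n$ such that $n_i=0$ for $i\notin I_F$ and, for some $\xi\in[1/b,b]^F\times\{0\}^{F^c}$,
$$\big|n_i-r\rho_i^r\langle a_i,\xi\rangle\big|\le b\sqrt r\qquad\text{for all }i\in I_F.$$
By the mixture description of $\boldsymbol\pi_F$ and Chebyshev's inequality, $\limsup_r\boldsymbol\pi_F(B_F^c)\to0$ as $b\to\infty$. By (10), the same is true of the $U$-mass outside $\bigcup_FB_F$. It therefore suffices to prove, for fixed $b$, that
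$$U(B_F)\to0\ \text{ for }F\ne\mathcal J,\qquad U\le(\kappa+o(1))\,\boldsymbol\pi_{\rm SF}\ \text{ on }B_{\mathcal J}. \tag{11}$$
All estimates below are uniform over $n\in B_F$.

Any limit point of $n/r$ has the form $(\rho_i\langle a_i,\xi\rangle)_i$. At this point, the allocation $(\rho_i)_{i\in I_F}$ and the price $\xi$ satisfy (1), because $\sum_i\rho_ia_i=\mathbf 1$. The optimal allocation is invariant under scaling of $n$. Being unique, it is also continuous on vectors with a fixed support. Hence $\Lambda_i(n)\to\rho_i$ for $i\in I_F$. It follows that $x_i$ is of order $1/r$ for these routes, and that the matrix
$$M=\sum_kv_kv_k^T$$
lies between two positive multiples of $r^{-1}\sum_{i\in I_F}a_ia_i^T$.

**Proper faces.** Suppose that $S\subseteq\mathcal J$ indexes rows of $A$ that vanish outside $I_F$. Since $A$ has rank $J$, these rows remain independent when restricted to $I_F$. By Lemma 5.1(b), integrating $\prod_k\psi(y_k+\langle v_k,q\rangle)$ over $q_S$ then gives $O(r^{|S|/2})$, whatever the values of $y$ and of the other coordinates.

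Let $F\ne\mathcal J$, and pick $j\notin F$. If row $j$ vanishes outside $I_F$, take $S=F\cup\{j\}$. Otherwise, take $S=F$. In the second case $u_j\to\sum_{i\notin I_F}\rho_ia_{ji}>0$, so integration over $q_j$ contributes $O(1)$. Every remaining coordinate contributes $O(r)$, the side length of the box. In both cases,
$$\Theta(n)=O\big(r^{J-|F|/2-1/2}\big).$$

Next, $G(n)\le\sup_q\mathrm{Poi}(n;q)=O(r^{-|I_F|/2})$ and $\prod_j\sigma_j=O(r^{-J})$. Covering the range of $\xi$ by a grid of mesh $r^{-1/2}$ shows that $B_F$ has $O(r^{(|F|+|I_F|)/2})$ elements. Multiplying these estimates gives $U(B_F)=O(r^{-1/2})$.

**The full face.** On $B_{\mathcal J}$ we have $\langle a_i,p\rangle=n_i/\Lambda_i=r(\langle a_i,\xi\rangle+o(1))$ for all $i$. By the rank assumption, $p=r(\xi+o(1))$. So for large $r$ all prices are of order $r$, and $u=0$. By (3),
$$\boldsymbol\pi_{\rm SF}(n)=\Big(\prod_j\sigma_j\Big)G(n)\int_{\mathbb R_+^J}\prod_k\psi\big(1+\langle v_k,q-p\rangle\big)\,dq .$$
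Substitute $q=p+M^{-1/2}s$. For $s$ in a fixed ball and large $r$, this point lies in the orthant. The numbers $\langle v_k,q-p\rangle$ are then $O(r^{-1/2})$, and their squares sum to $\|s\|^2$. Since $\log\psi(1+w)=-w^2/2+O(|w|^3)$, the integrand tends to $e^{-\|s\|^2/2}$. The integral is therefore at least $(1-o(1))(2\pi)^{J/2}(\det M)^{-1/2}$.

On the other hand, Lemma 5.1(b) applies with $\lambda=O(1/r)$, and gives $\Theta(n)\le(1+o(1))(2\pi)^{J/2}(\det M)^{-1/2}$. This proves (11). ∎

## 8. General flow sizes

Theorem 4.1 uses the memoryless property. For general sizes we use a pathwise inequality instead.

*Proof of Theorem 3.4.* Write $p(t)=p(N(t))$. In this proof, $k$ indexes flows in order of arrival. Let flow $k$ arrive at time $t_k<T$ on route $i$ with size $S_k$, and put $b_k=S_ka_i$. Let $D_k$ be the time it spends in the network before $T$. By (1),
$$\int_{t_k}^{t_k+D_k}\frac{dt}{\langle b_k,p(t)\rangle}\le1 .$$
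Since $\log y\ge1-1/y$, the integral of $\log(\langle b_k,p(t)\rangle/D_k)$ over the same interval is nonnegative. Adding $\int_0^{D_k}\log(D_k/s)\,ds=D_k$ gives
$$D_k\le\int_{t_k}^{t_k+D_k}\log\frac{\langle b_k,p(t)\rangle}{t-t_k}\,dt .$$
Summing over $k$, we obtain
$$\int_0^T|N(t)|\,dt\le\int_0^TZ_t(p(t))\,dt,\qquad Z_t(q):=\sum_{k:\,t_k<t}\Big(\log\frac{\langle b_k,q\rangle}{t-t_k}\Big)_+ . \tag{12}$$

Let $\lambda=\sigma_*/2$, so that $L_j\le(1-\lambda)^2$ for all $j$. For fixed $q$, the exponential formula for Poisson processes and the identity $\int_0^c((c/s)^\lambda-1)\,ds=c\lambda/(1-\lambda)$ give
$$\log\mathbb Ee^{\lambda Z_t(q)}\le\frac{\lambda}{1-\lambda}\langle L,q\rangle\le\lambda(1-\lambda)|q| .$$
Bounding a supremum by a sum and using Jensen's inequality, we get
$$\mathbb E\sup_{q\in\lambda^{-1}\mathbb Z_+^J}\Big[\lambda Z_t(q)-\lambda\Big(1-\frac\lambda2\Big)|q|\Big]\le-J\log(1-e^{-\lambda/2})\le J\log\Big(1+\frac2\lambda\Big).$$

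Round $p(t)$ up to this grid. This does not decrease $Z_t$, and by (2) the rounded vector has $\ell^1$ norm at most $|N(t)|+J/\lambda$. Hence
$$\lambda\,\mathbb EZ_t(p(t))\le\lambda\Big(1-\frac\lambda2\Big)\mathbb E|N(t)|+J+J\log\Big(1+\frac2\lambda\Big).$$
Insert this in (12). All terms are finite, because $|N(t)|$ is at most the number of arrivals. The time average of $\mathbb E|N(t)|$ is thus at most $2J\lambda^{-2}\log\big(e(1+2/\lambda)\big)$. Finally, $e(1+2/\lambda)\le14/\sigma_*$. ∎

## 9. Conclusion

The product-form approximation predicts that congestion under proportional fairness is governed by the number of resources rather than the number of routes. Theorem 3.1 makes this prediction an upper bound, valid up to a factor of $6$ for every network and every load. The method extracts an entropy bound from stationarity without using reversibility, state space collapse or a mixing estimate.

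Several questions remain open. We do not know whether the constant $6$ can be replaced by $1$, or whether there are exponential tail bounds with absolute constants. For sizes that are not finite mixtures of exponentials, Theorem 3.4 has the optimal dependence on $J$, but exceeds the order in Theorem 3.1 by a factor $\varepsilon^{-1}\log(1/\varepsilon)$ as $\varepsilon\to0$. We have also not treated unequal weights, or $\alpha$-fair policies with $\alpha>1$.
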